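\documentclass{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,stmaryrd,cmll,mathpartir,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\que}{\mathord{\text{\textquestiondown}}}
\newcommand{\exc}{\mathord{\text{\textexclamdown}}}
\newcommand{\ofc}{\mathord{!}}
\newcommand{\why}{\mathord{?}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Stop}{\mathsf{stop}}
\newcommand{\link}{\leftrightarrow}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\case}{\mathsf{case}}
\newcommand{\fn}{\mathrm{fn}}
\newcommand{\bn}{\mathrm{bn}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Ack}{\mathrm{Ack}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\wt}[1]{\lVert #1 \rVert}
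\newcommand{\bag}[1]{\lbag #1 \rbag}
\newcommand{\pr}[1]{\langle #1 \rangle}
\newcommand{\rn}[1]{\textnormal{\textsc{#1}}}
\newcommand{\Case}[1]{\par\smallskip\noindent\textsc{Case}(\rn{#1}).}
\allowdisplaybreaks

\title{Client-Server Sessions Terminate:\\ Strong Normalization and Sharp Bounds for Coexponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Client-Server Linear Logic (CSLL), due to Qian, Kavvos and Birkedal, types pools of clients that race for a stateful server. Its authors gave preservation and progress theorems, and left termination open. We prove that CSLL is strongly normalizing. No fairness assumption is needed, and reactions may occur in any context. We also determine how long a run can be. Up to a polynomial change in $n$, the longest run arising from a typing derivation of size $n$ is the largest number defined by a derivation of size $n$ in G\"odel's system T. Without exponentials the longest run is Ackermannian, and each level of nesting of servers adds exactly one level of the Ackermann hierarchy.
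\end{abstract}

\section{Introduction}

Under the reading of linear propositions as session types \cite{CP10,Wad14}, theorems about cut elimination become guarantees about programs. The fact that a cut can always be reduced rules out deadlock. The fact that reduction comes to an end rules out livelock. Qian, Kavvos and Birkedal \cite{QKB21} extended this reading with the \emph{coexponentials} $\que A$ and $\exc A$, which type a pool of racing clients and a server that threads its state through them. They proved a progress theorem for the resulting calculus CSLL, and posed termination as an open problem. The purpose of this paper is to solve that problem, with matching upper and lower bounds on the length of runs.

\subsection{The problem}

Termination of CSLL does not follow directly from normalization of linear logic \cite{Gir87}, or of its extension with fixed points \cite{Bae12}. There are three obstacles.
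\begin{enumerate}[label=(\roman*)]
\item Pools are lists \emph{up to permutation}. Different orders of service give different results, so the usual encoding of lists does not simulate reaction.
\item The state of a server may be any session. It may contain replicable processes and other servers, and it may carry information back to clients that were accepted earlier.
\item Reaction takes place under prefixes, and modulo an equivalence that moves prefixes past cuts and past one another.
\end{enumerate}
The closest known result is due to Padovani \cite{Pad22}. It concerns a variant of CSLL that has recursive definitions but no exponentials, and it gives \emph{fair} termination: from every reachable process, \emph{some} run ends. It does not exclude infinite runs, and it gives no bound.

We show that \emph{every} run of a well-typed CSLL process ends (Theorem~\ref{thm:sn}). This remains true if reaction is also allowed inside branches, replicated processes and workers, so CSLL has cut elimination under any typed strategy (Corollary~\ref{cor:cut}). We then locate the worst-case length of runs, both for the whole calculus (Theorem~\ref{thm:T}) and for its exponential-free fragment (Theorem~\ref{thm:ack}).

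\subsection{Roadmap}

In \S\ref{sec:proc} we recall the calculus and state the results. In \S\ref{sec:weights} we give every process, typed or not, a \emph{weight} in $\NN\cup\{\infty\}$. Structural equivalence preserves the weight, and reaction lowers it whenever it is finite. In \S\ref{sec:bounds} we use types to bound the weight. In \S\ref{sec:example} we build servers whose runs match these bounds. Earlier work is discussed in \S\ref{sec:related}, and \S\ref{sec:concl} concludes. The appendices contain the proofs.

\section{Processes}\label{sec:proc}

\subsection{Syntax and types}

Types are built from $\one,\otimes,\oplus,\ofc,\que$ and their respective duals $\bot,\parr,\with,\why,\exc$. A type is \emph{positive} if its main connective is in the first list, and \emph{negative} otherwise. (Atoms, and constants with no rules of their own, may be replaced by $\one$ without changing any process.) Processes, \emph{binders} $\kappa$ and \emph{prefixes} $\pi$ are given by
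\begin{align*}
P,Q &\Coloneqq \Stop \;\big|\; x\link y \;\big|\; (P\mid Q) \;\big|\; \kappa.P \;\big|\; x.\case\{P_0;P_1\} \;\big|\; \ofc x\{\vec y.\,P\}
\qquad\qquad \kappa \Coloneqq \nu xy \;\big|\; \pi\\
\pi &\Coloneqq x[] \;\big|\; x() \;\big|\; x[w] \;\big|\; x(w) \;\big|\; x[\inj_j] \;\big|\; \why x[] \;\big|\; \why x[w] \;\big|\; \why x[w_0,w_1]\\
&\qquad \big|\; \que x[] \;\big|\; \que x[w] \;\big|\; \exc x\{z,z',y'.\,Q\}(i,f)
\end{align*}
where $j\in\{0,1\}$. The name $x$ is the \emph{subject} of each prefix. The set $\bn(\kappa)$ of names bound in the continuation is
\begin{itemize}[noitemsep]
\item $\{x,y\}$ for $\nu xy$, and $\{i,f\}$ for the server prefix $\exc x\{\dots\}(i,f)$;
\item $\{w,x\}$ for $x[w]$, $x(w)$ and $\que x[w]$, and $\{x\}$ for $x[\inj_j]$;
\item $\{w\}$ for $\why x[w]$, and $\{w_0,w_1\}$ for $\why x[w_0,w_1]$;
\end{itemize}
and it is empty otherwise. The process $Q$ in a server prefix is its \emph{worker}, and $z,z',y'$ are bound in it. We call $\ofc x\{\vec y.\,P\}$ a \emph{box}, with \emph{auxiliary} names $\vec y$. Bound names are renamed silently.

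All processes are assumed to be \emph{linear}, in the following sense. The two ends of a link differ, and parallel components share no free name. In $\kappa.P$ we have $\bn(\kappa)\subseteq\fn(P)$, and the subject is not in $\fn(P)\setminus\bn(\kappa)$. The branches of a case on $x$ have the same free names, which include $x$. The body of a box has exactly the free names $x,\vec y$, and a worker has exactly the free names $z,z',y'$. Every process typed by Figure~\ref{fig:types} is linear.

\begin{figure}[t]
\small
\begin{mathpar}
\inferrule[HMix0]{ }{\Stop\vdash\emptyset}\and
\inferrule[HMix2]{P\vdash\GG\\ Q\vdash\HH}{P\mid Q\vdash\GG\mid\HH}\and
\inferrule[Ax]{ }{x\link y\vdash x:A^\perp,y:A}\and
\inferrule[Cut]{P\vdash\GG\mid\Gamma,x:A\mid\Delta,y:A^\perp}{\nu xy.P\vdash\GG\mid\Gamma,\Delta}\and
\inferrule[M-True]{P\vdash\GG}{x[].P\vdash\GG\mid x:\one}\and
\inferrule[M-False]{P\vdash\GG\mid\Gamma}{x().P\vdash\GG\mid\Gamma,x:\bot}\and
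\inferrule[Tensor]{P\vdash\GG\mid\Gamma,w:A\mid\Delta,x:B}{x[w].P\vdash\GG\mid\Gamma,\Delta,x:A\otimes B}\and
\inferrule[Par]{P\vdash\GG\mid\Gamma,w:A,x:B}{x(w).P\vdash\GG\mid\Gamma,x:A\parr B}\and
\inferrule[Plus]{P\vdash\GG\mid\Gamma,x:A_j}{x[\inj_j].P\vdash\GG\mid\Gamma,x:A_0\oplus A_1}\and
\inferrule[With]{P_0\vdash\Gamma,x:A_0\\ P_1\vdash\Gamma,x:A_1}{x.\case\{P_0;P_1\}\vdash\Gamma,x:A_0\with A_1}\and
\inferrule[OfCourse]{P\vdash\vec y:\why\vec B,x:A}{\ofc x\{\vec y.\,P\}\vdash\vec y:\why\vec B,x:\ofc A}\and
\inferrule[WhyNotW]{P\vdash\GG\mid\Gamma}{\why x[].P\vdash\GG\mid\Gamma,x:\why A}\and
\inferrule[WhyNotD]{P\vdash\GG\mid\Gamma,w:A}{\why x[w].P\vdash\GG\mid\Gamma,x:\why A}\and
\inferrule[WhyNotC]{P\vdash\GG\mid\Gamma,w_0:\why A,w_1:\why A}{\why x[w_0,w_1].P\vdash\GG\mid\Gamma,x:\why A}\and
\inferrule[QueW]{P\vdash\GG}{\que x[].P\vdash\GG\mid x:\que A}\and
\inferrule[QueA]{P\vdash\GG\mid\Gamma,x:\que A\mid\Delta,w:A}{\que x[w].P\vdash\GG\mid\Gamma,\Delta,x:\que A}\and
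\inferrule[Claro]{P\vdash\GG\mid\Gamma,i:B\mid\Delta,f:B^\perp\\ Q\vdash z:B^\perp,z':B,y':A}{\exc x\{z,z',y'.\,Q\}(i,f).P\vdash\GG\mid\Gamma,\Delta,x:\exc A}
\end{mathpar}
\caption{Typing rules of CSLL, after \cite{QKB21,KMP19}. A hyperenvironment $\GG$ is an unordered list $\Gamma_1\mid\dots\mid\Gamma_n$ of environments, with all names distinct.}
\label{fig:types}
\end{figure}

Haynes \cite{Hay26} reports an erratum to \cite{QKB21} that restricts \rn{M-True} and \rn{QueW} to $\GG=\emptyset$. Our upper bounds hold a fortiori under this restriction, and the processes used in our lower bounds obey it.

\subsection{Operational Semantics and Metatheory}

\emph{Structural equivalence} is the least congruence that makes $\mid$ a commutative monoid with unit $\Stop$, makes $x\link y$ and $\nu xy$ symmetric in $x$ and $y$, and contains
\begin{align*}
\kappa.(P\mid Q)&\equiv P\mid\kappa.Q &&\text{if }\bn(\kappa)\cap\fn(P)=\emptyset \tag{\rn{Scope}}\\
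\kappa.\kappa'.P&\equiv\kappa'.\kappa.P &&\text{if neither binds the subject or a bound name of the other} \tag{\rn{Swap}}\\
\que x[w_0].\que x[w_1].P&\equiv\que x[w_1].\que x[w_0].P \tag{\rn{Que-Que}}
\end{align*}
Here \rn{Scope} collects the laws \rn{Res-Par} and \rn{Pre-Par} of \cite{QKB21}, and \rn{Swap} collects \rn{Res-Res}, \rn{Res-Pre} and \rn{Pre-Pre}.

The reaction axioms follow. In each of them $x$ is free in the left component of the redex and $y$ in the right one. We abbreviate $\exc y\{z,z',y'.\,Q\}$ to $\exc y\{Q\}$.
\begin{align*}
\nu xy.(z\link x\mid Q)&\to Q[z/y] \tag{\rn{Link}}\\
\nu xy.(x[].P\mid y().Q)&\to P\mid Q \tag{\rn{One-Bot}}\\
\nu xy.(x[z].P\mid y(w).Q)&\to\nu xy.\nu zw.(P\mid Q) \tag{\rn{Tensor-Par}}\\
\nu xy.(x[\inj_j].P\mid y.\case\{Q_0;Q_1\})&\to\nu xy.(P\mid Q_j) \tag{\rn{Plus-With}}\\
\nu xy.(\que x[].C\mid\exc y\{Q\}(i,f).P)&\to C\mid\nu if.P \tag{\rn{Claro-QueW}}\\
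\nu xy.(\que x[w].C\mid\exc y\{Q\}(i,f).P)&\to\nu xy.\nu wy'.\big(C\mid\exc y\{Q\}(z',f).\nu iz.(P\mid Q)\big) \tag{\rn{Claro-QueA}}\\
\nu xy.(\why x[].P\mid\ofc y\{\vec z.\,Q\})&\to\why\vec z\,[].P \tag{\rn{Weaken}}\\
\nu xy.(\why x[w].P\mid\ofc y\{\vec z.\,Q\})&\to\nu wy.(P\mid Q) \tag{\rn{Derelict}}\\
\nu xy.(\why x[w_0,w_1].P\mid\ofc y\{\vec z.\,Q\})&\to\why\vec z\,[\vec z_0,\vec z_1].\nu w_0y_0.\nu w_1y_1.(P\mid B_0\mid B_1) \tag{\rn{Contract}}\\
\nu xy.(z.\case\{P_0;P_1\}\mid Q)&\to z.\case\{\nu xy.(P_0\mid Q);\nu xy.(P_1\mid Q)\} \tag{\rn{With-Comm}}\\
\nu xy.(\ofc u\{x\vec w.\,P\}\mid\ofc y\{\vec z.\,Q\})&\to\ofc u\{\vec z\vec w.\,\nu xy.(P\mid\ofc y\{\vec z.\,Q\})\} \tag{\rn{OfCourse-Comm}}
\end{align*}
In \rn{Contract}, $B_j$ is the box $\ofc y\{\vec z.\,Q\}$ with $y,\vec z$ renamed to $y_j,\vec z_j$. In \rn{With-Comm}, $z\neq x$.

\emph{Reaction} is the closure of these axioms under $\equiv$ and under \emph{all} contexts. A \emph{run} is a sequence of reactions. A \emph{surface} reaction is one whose redex is not inside curly braces; these are the reactions considered in \cite{QKB21}. By inspection, $\equiv$ and $\to$ preserve linearity and the set of free names.

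We have deliberately imposed only side conditions on names. As a result a run may leave the well-typed processes. For instance, $z(w).\nu xy.(w\link x\mid y\link z)$ is typable, but the equivalent process $\nu xy.z(w).(w\link x\mid y\link z)$ is not. Our upper bounds never use preservation, so they hold for this relation and for every restriction of it.

\begin{theorem}[Strong normalization]\label{thm:sn}
If $P\vdash\GG$, then there is a finite bound on the lengths of all runs of $P$.
\end{theorem}

\begin{corollary}[Cut elimination]\label{cor:cut}
Let $P\vdash\GG$. Among the runs of $P$ all of whose processes have type $\GG$, every maximal one is finite and ends in a process that contains no $\nu$.
\end{corollary}

To state the bounds, take G\"odel's system T with function and product types, zero, successor, and iteration at every type. The size of a typing derivation, in T or in CSLL, is its number of symbols. Let $V(n)$ be the largest value of a closed T-term of type $\NN$ with a derivation of size at most $n$. Let $L(n)$ be the greatest length of a run of a process with a derivation of size at most $n$.

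\begin{theorem}[The full calculus]\label{thm:T}
There is a polynomial $p$ such that, for all $n$,
\[ L(n)\le V(p(n))\qquad\text{and}\qquad V(n)\le L(p(n)). \]
\end{theorem}

The functions $\NN\to\NN$ definable in T are exactly the provably total functions of Peano arithmetic \cite{AF98}. They are closed under composition with polynomials and under bounded maxima, and the numeral $k$ has a derivation of size polynomial in $k$. Hence $L$ eventually exceeds each of them.

The \emph{size of a process} is its number of constructors other than $\Stop$ and $\mid$, including those inside braces. Its \emph{depth} is $0$ if it contains no server, and otherwise one more than the largest depth of a worker in it. A process is \emph{exponential-free} if it has a derivation that mentions neither $\ofc$ nor $\why$. Let $L_d(n)$ be the greatest length of a run of an exponential-free process of size at most $n$ and depth at most $d$, and let $L_\infty(n)=\max_d L_d(n)$. Writing $g^k$ for the $k$-fold iterate of $g$, put
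\[ \Ack_1(x)=2x,\qquad \Ack_{d+1}(x)=\Ack_d^{\,x}(1),\qquad \Ack(x)=\Ack_x(x). \]
Thus $\Ack_2(x)=2^x$, and $\Ack_3$ is the tower function.

\begin{theorem}[Coexponentials alone]\label{thm:ack}
There is a constant $c$ such that, for all $d\ge2$ and $n\ge cd$,
\[ \Ack_{d+1}\big(\lfloor n/(cd)\rfloor\big)\le L_d(n)<\Ack_{d+1}(10n+1),
\qquad \Ack\big(\lfloor n/c\rfloor\big)\le L_\infty(n)<\Ack(10n+1). \]
\end{theorem}

In both theorems the lower bounds are attained by surface runs through well-typed processes. So the bounds are also sharp for the original semantics of CSLL.

\section{Weights}\label{sec:weights}

The weight of a process counts, with multiplicities, the consistent ways of labelling its channels by descriptions of what is sent on them. It is a modification of the weighted relational semantics of linear logic \cite{LMMP13}. We first explain the modifications.

\subsection{Design Decision \#1: A Null Point}

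We want to count interactions that stop early, so we allow a channel to carry a label $\star$ meaning `nothing has happened here'. Fix a countably infinite set $D$ of \emph{points} with an element $\star$, and fix bijections
\[ D\times D\cong D,\qquad \{\text{finite multisets over }D\}\cong D,\qquad D+D\cong D\setminus\{\star\}, \]
such that $(\star,\star)$ and the empty multiset both correspond to $\star$. We use these silently. Thus $(a,b)$, $\bag{a_1,\dots,a_n}$, $\mu+\mu'$ and $\inj_ja$ all denote points. Note that $\bag\star\neq\star$. No types are involved.

\subsection{Design Decision \#2: Counting All Orders of Service}

A pool is labelled by a multiset, with one element for each client that takes part. A client labelled $\star$ may abstain. A server sums over all orderings of the multiset it receives. Permuting a pool therefore changes nothing, while accepting one particular client selects only some of the summands.

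\subsection{Design Decision \#3: Spare Copies}

A reaction inside a box, a worker or a branch must be counted even if that piece of code is never used. We therefore run one spare copy of each on the null point. Contracting a box creates a further spare copy, so a contraction is allowed to request additional null copies in advance.

\subsection{The weight of a process}

We compute in $\NN\cup\{\infty\}$ with $0\cdot\infty=0$. Arbitrary sums then exist, may be reordered, and distribute over products. We write $[\phi]$ for $1$ if $\phi$ holds and $0$ otherwise.

A \emph{tensor} on a finite set $X$ of names is a function $D^X\to\NN\cup\{\infty\}$. Tensors are ordered pointwise. We write $F_{x=a}$ for $F$ with one argument fixed, and $\delta$ for the tensor that is $1$ when all names are sent to $\star$ and $0$ elsewhere.

Reading points as multisets, a tensor on $\vec y$ is also a formal power series in commuting indeterminates $X_{y,a}$, for $y\in\vec y$ and $a\in D$. The unit series is $\delta$. For tensors on disjoint sets of names, the product of series is the pointwise product. Put
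\[ c_y=2(1+X_{y,\star}^2),\qquad E_{\vec y}=\prod_{y\in\vec y}c_y,\qquad
\iota_j(a;b)=[a=\inj_jb]+[a=b=\star]. \]

\begin{definition}
The tensor $\sem P$ on $\fn(P)$, and the \emph{weight} $\wt P=\sem P(\star,\dots,\star)$, are defined by
\begin{gather*}
\sem\Stop=1,\qquad \sem{P\mid Q}=\sem P\,\sem Q,\qquad \sem{x\link y}(\rho)=2[\rho x=\rho y],\qquad
\sem{\nu xy.P}=\sum_a\sem P_{x=a,\,y=a},\\
\sem{\pi.P}_{x=a}=\sum_{\vec b}K_\pi(a;\vec b\,)\,\sem P_{\bn(\pi)=\vec b}\qquad\text{where $x$ is the subject of $\pi$},\\
\sem{x.\case\{P_0;P_1\}}_{x=a}=\delta_{x=a}+\sum_{j,b}\iota_j(a;b)\,\sem{P_j}_{x=b},\\
\sem{\ofc x\{\vec y.\,P\}}_{x=\mu}=p_\star\prod_{a\in\mu}p_a\qquad\text{where } p_a=2E_{\vec y}\,\sem P_{x=a}.
\end{gather*}
The last line uses products of series in $\vec y$, and counts elements of $\mu$ with multiplicity. The \emph{kernels} $K_\pi$ are as follows, where $b_w$ is the point assigned to the bound name $w$.
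\[
\begin{array}{l|l}
\pi & \tfrac12K_\pi(a;\vec b\,)\\ \hline
x[],\ x(),\ \why x[],\ \que x[] & [a=\star]\\
x[w],\ x(w) & [a=(b_w,b_x)]\\
x[\inj_j] & \iota_j(a;b_x)\\
\why x[w] & [a=\bag{b_w}]+[a=b_w=\star]\\
\why x[w_0,w_1] & [a=b_{w_0}+b_{w_1}]+[a=b_{w_0}+b_{w_1}+\bag{\star,\star}]\\
\que x[w] & [a=\bag{b_w}+b_x]+[b_w=\star]\,[a=b_x]\\
\exc x\{z,z',y'.\,Q\}(i,f) & \wt Q\displaystyle\sum_{\bag{a_1,\dots,a_r}=a}(Q_{a_1}\cdots Q_{a_r})(b_i,b_f)
\end{array}
\]
In the last row $Q_c$ is the $D\times D$ matrix $Q_c(b,b')=\sem Q_{z=b,\,z'=b',\,y'=c}$. The sum ranges over all \emph{sequences} with underlying multiset $a$, and the empty product is the identity matrix.
\end{definition}

The following statements are proved in Appendix~\ref{app:weights}.

\begin{lemma}\label{lem:pos}
$\wt P\ge1$, and $\wt P\ge2$ if $P$ has a free name.
\end{lemma}
\begin{lemma}\label{lem:equiv}
If $P\equiv Q$ then $\sem P=\sem Q$.
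\end{lemma}
\begin{theorem}[Descent]\label{thm:descent}
If $P\to Q$ then $\sem P\ge\sem Q+\delta$. In particular $\wt P\ge\wt Q+1$, so if $\wt P$ is finite then every run of $P$ has length less than $\wt P$.
\end{theorem}

\section{Bounding the weight}\label{sec:bounds}

Untyped processes can have infinite weight; $\nu xy.\,x\link y$ is an example. Types prevent this, and they do so quantitatively.

\begin{theorem}[Finiteness]\label{thm:finite}
Let $P\vdash\GG$.
\begin{enumerate}[label=(\roman*)]
\item $\wt P$ is at most the value of a closed T-term whose derivation has size polynomial in the size of the derivation of $P\vdash\GG$.
\item If $P$ is exponential-free, of size at most $n\ge1$ and depth at most $d\ge2$, then $\wt P\le\Ack_{d+1}(10n+1)$.
\end{enumerate}
\end{theorem}

The proof, in Appendix~\ref{app:finite}, is by orthogonality. Each positive type has a stock of \emph{values}, which are functions $D\to\NN\cup\{\infty\}$, each with a \emph{majorant}. We test a channel of negative type by pairing it with values. For a server, a value is a \emph{finite} list of clients. Its majorant can therefore iterate the majorant of the worker over all orders of service. In (i) majorants are functionals of finite type. In (ii) nothing but workers is ever copied, and majorants can be multisets of natural numbers.

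Theorems~\ref{thm:descent} and~\ref{thm:finite} give Theorem~\ref{thm:sn} and the upper bounds in Theorems~\ref{thm:T} and~\ref{thm:ack}. For $L_\infty$ we use that depth never exceeds size. Corollary~\ref{cor:cut} is derived in Appendix~\ref{app:cut}.

\section{An example: long-running servers}\label{sec:example}

We now turn to lower bounds. In this section and in Appendix~\ref{app:T}, $\to^*$ denotes a surface run through well-typed processes. Subscripts indicate the name on which a process delivers its result.

A pool of trivial clients is a numeral. Put $N=\que\one$, so that $N^\perp=\exc\bot$, and
\[ \overline0_x=\que x[].\Stop,\qquad \mathsf{succ}(P_x)=\que x[w].(w[].\Stop\mid P_x),\qquad \overline{n+1}_x=\mathsf{succ}(\overline n_x). \]
A server is then an iterator. For $Q\vdash z:B^\perp,z':B$, for $I\vdash\Gamma,i:B$ and for $O\vdash\Delta,f:B^\perp$, put
\[ \mathsf{iter}_y(Q,I,O)=\exc y\{z,z',y'.\,y'().Q\}(i,f).(I\mid O)\ \vdash\ \Gamma,\Delta,y:N^\perp. \]
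Write $Q\cdot I$ for $\nu iz.(I\mid Q)$ with $z'$ renamed to $i$, and $Q^n\cdot I$ for the $n$-fold application.

\begin{lemma}\label{lem:iter}
$\nu xy.(\overline n_x\mid\mathsf{iter}_y(Q,I,O))\to^*\nu if.(Q^n\cdot I\mid O)$, in more than $n$ steps.
\end{lemma}
\begin{proof}
For $n=0$ use \rn{Claro-QueW}. For $n+1$, use \rn{Claro-QueA} and then move the prefix $y'()$ of the new worker outwards by \rn{Scope} and \rn{Swap}. This gives
\[ \nu xy.\Big(\overline n_x\mid\nu wy'.\big(w[].\Stop\mid y'().\mathsf{iter}_y(Q,Q\cdot I,O)\big)\Big). \]
Now use \rn{One-Bot} and the induction hypothesis.
\end{proof}

Define processes $G_d\vdash z:N^\perp,z':N$ by
\[ G_0=\mathsf{succ}(\mathsf{succ}(z\link z')),\qquad
G_1=\mathsf{iter}_z(G_0,\overline0_i,f\link z'),\qquad
G_{d+1}=\mathsf{iter}_z(G_d,\overline1_i,f\link z')\quad(d\ge1). \]
Then $G_d$ is exponential-free, and has depth $d$ and size $O(d+1)$. We have $G_0\cdot\overline n\to\overline{n+2}$. By Lemma~\ref{lem:iter} and induction on $d$, evaluating innermost applications first, we get $G_d\cdot\overline n\to^*\overline{\Ack_d(n)}$ for $d\ge1$. Moreover, $G_1\cdot\overline m$ has a run of length greater than $m$.

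Hence $G_1\cdot(G_d^k\cdot\overline1)$, which has depth $d$ and size $O(dk)$, has a run longer than $\Ack_{d+1}(k)$. Likewise $G_1\cdot(G_d\cdot\overline d)$, of size $O(d)$, has a run longer than $\Ack(d)$. This completes the proof of Theorem~\ref{thm:ack}.

With exponentials, the state of a server can hold a function together with its argument. This yields iteration at every type, as shown in Appendix~\ref{app:T}.

\begin{lemma}\label{lem:T}
For every closed T-term $t:\NN$ with value $m$ there is a process $t^*\vdash r:N$ such that $t^*\to^*\overline m$. Its derivation has size polynomial in that of $t$.
\end{lemma}

The process $G_1\cdot t^*$ has a run longer than $m$, which completes the proof of Theorem~\ref{thm:T}.

\section{Related work}\label{sec:related}

\paragraph{Termination with Races.}
Padovani \cite{Pad22} derives fair termination of his calculus $\mathrm{CSLL}^\infty$ from cut elimination for infinitary proofs, and identifies the permutation of clients as the obstacle to proving termination in that way. Since his calculus has general recursive definitions, Theorem~\ref{thm:sn} does not subsume his theorem; it settles the question for CSLL itself. Kokke, Morris and Wadler \cite{KMW19} treat races among a number of clients that is fixed by the type. Rocha and Caires \cite{RC23} prove termination for a different calculus, with shared memory cells.

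\paragraph{Fixed Points and Iteration.}
Baelde \cite{Bae12} proves weak normalization for linear logic with fixed points, and Lindley and Morris \cite{LM16} use such fixed points for terminating recursive sessions. Neither system has races. Dal Lago \cite{DL09} showed that linear higher-order recursion with closed step functions gives just the primitive recursive functions, whereas unrestricted contraction gives system T; see also \cite{AFFM10}. The contrast between Theorems~\ref{thm:T} and~\ref{thm:ack} is a classical, nondeterministic counterpart of this. The lengths of reductions in T itself are classified by Wilken and Weiermann \cite{WW12}.

\paragraph{Semantic Measures.}
Proving strong normalization by a strictly monotone numerical interpretation goes back to Gandy \cite{Gan80}. Our matrices and power series come from the weighted relational model \cite{LMMP13}, and the use of orthogonality to keep sums finite comes from Ehrhard \cite{Ehr05}. Pagani, Tasson and Vaux \cite{PTV16} connect such finiteness to strong normalization of nondeterministic $\lambda$-terms. Forcing every box to be visited, so that erasable redexes are counted, is an idea of de Carvalho and Tortora de Falco \cite{CT16}. The majorants of Appendix~\ref{app:ack} follow the resource monoids of Dal Lago and Hofmann \cite{DH05}, in the classical form given by Brunel \cite{Bru15}. What we add is a weight that respects the permutation of pools and prefixes and is lowered by every reaction, commuting conversions included, together with the majorants for racing servers.

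\section{Conclusions and Further Work}\label{sec:concl}

Well-typed CSLL processes terminate under every scheduler and in every context, and the worst-case length of their runs is now known up to the changes of argument in Theorems~\ref{thm:T} and~\ref{thm:ack}. Two questions remain.

\paragraph{Shallow servers.}
Theorem~\ref{thm:ack} covers depth at most one only through the case $d=2$. We have not determined the exact bound for this case, which includes the compare-and-set register of \cite{QKB21}.

\paragraph{Other coexponentials.}
We have treated the list-shaped strong coexponentials on which CSLL is built. It would be good to know whether the same weight can be adapted to the tree-shaped and weak forms also discussed in \cite{QKB21}.

\appendix

\section{Weights: Metatheoretic Proofs}\label{app:weights}

\begin{proof}[Proof of Lemma~\ref{lem:pos}]
By induction on $P$. We have $\wt\Stop=1$ and $\wt{x\link y}=2$, and weights multiply under $\mid$. Every kernel satisfies $K_\pi(\star;\star,\dots,\star)\ge2$; for a server this uses $\wt Q\ge1$. So $\wt{\pi.P}\ge2\wt P$. Also $\wt{\nu xy.P}\ge\wt P\ge2$, as $x$ is free in $P$. A case has weight $1+\wt{P_0}+\wt{P_1}$, and a box has weight $2^{|\vec y|+1}\wt P$.
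\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:equiv}]
The semantics is compositional, so it is enough to check the generating laws. The monoid and symmetry laws are immediate. Regard $\nu xy$ as a binder with kernel $[b_x=b_y]$. Then \rn{Scope} is distributivity, and \rn{Swap} is the exchange of two independent sums.

For \rn{Que-Que}, let $U(b)=\{\bag b\}$ if $b\neq\star$, and let $U(\star)$ consist of $\bag\star$ and the empty multiset. The composite kernel of $\que x[w_0].\que x[w_1]$ is
\[ 4\sum_{\mu_0\in U(b_{w_0})}\ \sum_{\mu_1\in U(b_{w_1})}[a=\mu_0+\mu_1+b_x], \]
which is symmetric in the two clients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
First consider an axiom, and let $\mathcal L$ and $\mathcal R$ be the tensors of its two sides. Since $\mathcal R\ge\delta$ by Lemma~\ref{lem:pos}, it suffices to show $\mathcal L\ge2\mathcal R$. We do so in all cases but \rn{With-Comm}.

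\Case{Link, One-Bot, Tensor-Par} Here $\mathcal L$ equals $2\mathcal R$, $4\mathcal R$ and $4\mathcal R$ respectively.

\Case{Plus-With} The summands in which the cut carries a point $\inj_jb$ already add up to $2\mathcal R$.

\Case{Claro-QueW} The cut must carry the empty multiset, so
\[ \mathcal L=4\wt Q\,\sem C\sum_b\sem P_{i=b,\,f=b}\ge2\mathcal R. \]

\Case{Claro-QueA} Let $K(\mu)$ be the kernel of the server at $\mu$, seen as a matrix. Among the orderings of $\bag a+\mu$ are those that begin with $a$. Hence $K(\bag a+\mu)\ge Q_aK(\mu)$. Dropping the summands in which the client abstains, we get
\[ \mathcal L\ \ge\ 2\sum_{a,\mu,b,c}\sem C_{w=a,\,x=\mu}\,\sem P_{i=b,\,f=c}\,\big(Q_aK(\mu)\big)(b,c)\ =\ 2\mathcal R. \]

\Case{With-Comm} The two branch terms in the tensor of the case contribute the same amount to $\mathcal L$ as to $\mathcal R$. What remains of $\mathcal R$ is $\delta$. What remains of $\mathcal L$ is $\delta'\,\sem Q_{y=\star}$, where $\delta'$ is the $\delta$ on the free names of the case other than $x$. As $y$ is free in $Q$, this is at least $2\delta$ by Lemma~\ref{lem:pos}. So $\mathcal L\ge\mathcal R+\delta$.

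\smallskip
The remaining cases involve a box $\ofc y\{\vec z.\,Q\}$. Put $E=E_{\vec z}$, $q_a=2E\sem Q_{y=a}$ and $q^\mu=\prod_{a\in\mu}q_a$, so that the box has tensor $q_\star q^\mu$ at $y=\mu$. As series,
\[ q_a\ge\sem Q_{y=a}\qquad\text{and}\qquad q_\star\ge2E\ge2^{|\vec z|+1}. \]

\Case{Weaken} $\mathcal L=2\sem P\,q_\star$ and $\mathcal R=2^{|\vec z|}\sem P$, the latter being constant as a series in $\vec z$.

\Case{Derelict} $\mathcal L\ge2\sum_a\sem P_{w=a}\,q_\star q_a\ge2\mathcal R$.

\Case{Contract} On series, the prefix $\why z[z_0,z_1]$ identifies the indeterminates of $z_0$ and $z_1$ with those of $z$, and multiplies by $c_z$. Let $S=\sum_{\mu_0,\mu_1}\sem P_{w_0=\mu_0,\,w_1=\mu_1}\,q^{\mu_0+\mu_1}$. Then $\mathcal R=E\,q_\star^2\,S$ and $\mathcal L=2q_\star(1+q_\star^2)\,S$. Now use $q_\star\ge E$.

\Case{OfCourse-Comm} Let $\theta$ be the substitution $X_{x,a}\mapsto q_a$ on series; it preserves sums and products. Cutting a tensor $F$ on $x$ against the box gives $q_\star\theta(F)$. Hence, for every $\mu$,
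\begin{align*}
\mathcal L_{u=\mu}&=q_\star\prod_{a\in\mu+\bag\star}2E_{\vec w}\;\theta(c_x)\;\theta(\sem P_{u=a}),&
\mathcal R_{u=\mu}&=\prod_{a\in\mu+\bag\star}2E_{\vec w}\;Eq_\star\;\theta(\sem P_{u=a}).
\end{align*}
Now use $\theta(c_x)\ge q_\star^2\ge Eq_\star$ and $q_\star\ge2$.

\smallskip
It remains to treat closure under $\equiv$, which is Lemma~\ref{lem:equiv}, and closure under contexts. The inequality $\sem P\ge\sem Q+\delta$ says that $\sem P\ge\sem Q$ and $\wt P\ge\wt Q+1$. Every clause of the semantics is monotone in the tensors of its subprocesses. So we need only check that each constructor passes on a gain of $1$ in weight.
\begin{itemize}[noitemsep]
\item For $\mid$, a branch of a case, or the body of a box, use the formulas for the weight in the proof of Lemma~\ref{lem:pos}.
\item For the continuation of a binder, the weight is a sum in which the weight of the continuation has coefficient at least $1$, and all other summands are monotone.
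\item For a worker $Q$, the weight of the server is $2\wt Q\sum_b\sem P(\rho_b)$, where $\rho_b$ sends $i,f$ to $b$ and all other names to $\star$. The sum is at least $\wt P\ge1$.\qedhere
\end{itemize}
\end{proof}

\section{Finiteness}\label{app:finite}

\subsection{Vectors and factors}

A \emph{vector} is a function $D\to\NN\cup\{\infty\}$, and $\pr{u,v}=\sum_au(a)v(a)$. For a tensor $F$ and a vector $u_x$ for each of its names, put $F\pr{\vec u}=\sum_\rho F(\rho)\prod_xu_x(\rho x)$. Supplying vectors for only some names leaves a tensor on the others. Let $e$ be the vector $e(a)=[a=\star]$, and define
\begin{gather*}
(u\otimes v)(a,b)=u(a)v(b),\qquad (\inj_ju)(a)=\sum_b\iota_j(a;b)u(b),\qquad (\ofc u)(\mu)=\prod_{a\in\mu}u(a),\\
(u::t)(\mu)=u(\star)t(\mu)+\sum_{\bag a+\mu'=\mu}u(a)t(\mu'),\qquad
\que(u_1,\dots,u_n)=u_1::(\dots::(u_n::e)).
\end{gather*}
Note that $\wt P=\sem P\pr{e,\dots,e}$.

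A derivation of $P\vdash\Gamma_1\mid\dots\mid\Gamma_k$ determines a factorization $\sem P=F_1\cdots F_k$, where $F_j$ is a tensor on the names of $\Gamma_j$. Indeed, \rn{HMix0} has no factors and \rn{HMix2} keeps the factors of its premises. Every other rule replaces the factors of the environments that it displays by one new factor $F'$, and by distributivity leaves the factors of $\GG$ alone.

Call the replaced factors $F$ and $G$, in the order of Figure~\ref{fig:types}; for \rn{With}, call them $F_0$ and $F_1$. The \emph{side names} of a rule are those of $\Gamma$, $\Delta$ or $\vec y$. Fix a vector $u_y$ for each side name $y$, and let a bar indicate that these have been supplied.

\begin{lemma}\label{lem:plug}
For \rn{Ax} we have $F'\pr{u,v}=2\pr{u,v}$, and for \rn{Cut} we have $\bar F'=\pr{\bar F,\bar G}$. The rules for positive connectives give the following vectors $\bar F'$.
\[
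\begin{array}{ll}
\rn{M-True},\ \rn{QueW} & 2e\\
\rn{Tensor} & 2(\bar F\otimes\bar G)\\
\rn{Plus} & 2\,\inj_j\bar F\\
\rn{QueA} & 2(\bar G::\bar F)\\
\rn{OfCourse},\text{ if }u_y=\ofc v_y\text{ for all }y & u(\star)\cdot\ofc u,\quad\text{where } u=2\prod_y\big(2+2v_y(\star)^2\big)\cdot\bar F
\end{array}
\]
The rules for negative connectives satisfy the following.
\[
\begin{array}{ll}
\rn{M-False} & \pr{\bar F',e}=2\bar F\\
\rn{Par} & \pr{\bar F',u\otimes v}=2\bar F\pr{u,v}\\
\rn{With} & \pr{\bar F',\inj_jv}=\pr{\bar F_j,v}+v(\star)\big(\pr{\bar F_0,e}+\pr{\bar F_1,e}+\prod_yu_y(\star)\big)\\
\rn{WhyNotW} & \pr{\bar F',\ofc v}=2\bar F\\
\rn{WhyNotD} & \pr{\bar F',\ofc v}=2\pr{\bar F,v}+2\pr{\bar F,e}\\
\rn{WhyNotC} & \pr{\bar F',\ofc v}=\big(2+2v(\star)^2\big)\,\bar F\pr{\ofc v,\ofc v}\\
\rn{Claro} & \displaystyle\pr{\bar F',\que(v_1,\dots,v_n)}\le2\wt Q\sum_{\vec\jmath}\ \pr{\bar F\,Q[v_{j_1}]\cdots Q[v_{j_r}],\,\bar G}\prod_{j\notin\vec\jmath}v_j(\star)
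\end{array}
\]
In the last line $\vec\jmath=(j_1,\dots,j_r)$ ranges over the sequences in $\{1,\dots,n\}$ without repetitions, including the empty one, and $Q[v]$ is the matrix $\sum_av(a)Q_a$.
\end{lemma}
\begin{proof}
The equalities are obtained by substituting the kernels. For \rn{WhyNotC} and \rn{OfCourse} we use $(\ofc v)(\mu+\mu')=(\ofc v)(\mu)\,(\ofc v)(\mu')$. This says that supplying $\ofc v_y$ at $y$ is the substitution $X_{y,a}\mapsto v_y(a)$, which preserves products of series and sends $p_a$ to $u(a)$.

For \rn{Claro}, expanding the definition of $::$ gives
\[ \que(v_1,\dots,v_n)(\mu)=\sum_{J\subseteq\{1,\dots,n\}}\ \prod_{j\notin J}v_j(\star)\sum_{(a_j)\in D^J}\big[\mu=\bag{a_j:j\in J}\big]\prod_{j\in J}v_j(a_j). \]
Fix $J$ and $(a_j)$. Every ordering of $\bag{a_j:j\in J}$ has the form $a_{j_1},\dots,a_{j_r}$ for at least one enumeration $\vec\jmath$ of $J$. So the sum over orderings in the kernel is at most the sum over enumerations. Summing over $(a_j)$ then replaces each $Q_{a_j}$ by $Q[v_j]$.
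\end{proof}

\subsection{Majorants in system T}\label{app:Tmaj}

We prove Theorem~\ref{thm:finite}(i). Types of T are interpreted by all set-theoretic functionals. We code a sum $\sigma+\tau$ by $\NN\times\sigma\times\tau$, and a list over $\sigma$ by $\NN\times(\NN\to\sigma)$.

For each type $A$ we define a T-type $M_A$ of majorants, and for positive $A$ also a T-type $S_A$:
\[ S_\one=\NN,\quad S_{A\otimes B}=M_A\times M_B,\quad S_{A\oplus B}=M_A+M_B,\quad S_{\ofc A}=M_A,\quad S_{\que A}=\mathrm{List}(M_A), \]
\[ M_{A^\perp}=S_A\to\NN,\qquad M_A=M_{A^\perp}\to\NN\qquad\text{for positive }A. \]
By simultaneous induction on types, we define when a vector $u$ is \emph{majorized} by $m\in M_A$, written $u\sqsubseteq_Am$, and when it is a \emph{value} of a positive type with majorant $s\in S_A$, written $u\trianglelefteq_As$. Given $u\sqsubseteq m$, $u'\sqsubseteq m'$ and $u_j\sqsubseteq m_j$ at the appropriate component types, the values are
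\[ e\trianglelefteq_\one0,\qquad u\otimes u'\trianglelefteq(m,m'),\qquad \inj_ju\trianglelefteq\inj_jm,\qquad \ofc u\trianglelefteq m,\qquad \que(u_1,\dots,u_n)\trianglelefteq(m_1,\dots,m_n), \]
where any code of the injection or list is allowed. For positive $A$ we then put
\begin{align*}
v\sqsubseteq_{A^\perp}k&\iff\pr{u,v}\le k(s)\text{ whenever }u\trianglelefteq_As,\\
u\sqsubseteq_Ah&\iff\pr{u,v}\le h(k)\text{ whenever }v\sqsubseteq_{A^\perp}k.
\end{align*}
For majorants $m,m'$ of dual types, let $m\bullet m'$ be the one of positive type applied to the other. Put $\eta s=\lambda k.\,k(s)$. For $g:M_{A^\perp}\to\NN$, define $g^\sharp\in M_A$ to be $g$ if $A$ is positive, and $\lambda s.\,g(\eta s)$ if $A$ is negative. The following facts are immediate.
\begin{enumerate}[label=(\alph*),noitemsep]
\item If $u\sqsubseteq_Am$ and $v\sqsubseteq_{A^\perp}m'$, then $\pr{u,v}\le m\bullet m'$.
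\item If $u\trianglelefteq s$ then $u\sqsubseteq\eta s$.
\item If $\pr{u,v}\le g(m')$ whenever $v\sqsubseteq_{A^\perp}m'$, then $u\sqsubseteq_Ag^\sharp$.
\item If $u\sqsubseteq m$, $c\in\NN$ and $u'\le cu$, then $u'\sqsubseteq cm$, where $cm$ is the pointwise multiple.
\end{enumerate}

\begin{lemma}\label{lem:null}
For every $A$ there is a T-definable $\varepsilon_A$ with $e\sqsubseteq_A\varepsilon_A$. Consequently $u\sqsubseteq_Am$ implies $u(\star)\le m^\star$, where $m^\star=m\bullet\varepsilon_{A^\perp}$.
\end{lemma}
\begin{proof}
We treat a positive type $A$ and its dual together, by induction. The vector $e$ lies below a value of type $A$, namely $e$, $e\otimes e$, $\inj_0e$, $\ofc e$ or $\que()$. So (b) and (d) give $\varepsilon_A$. For $\varepsilon_{A^\perp}$ we must bound $u(\star)$ for the five kinds of value $u$. The bounds are $1$, $m^\star m'^\star$, $m^\star$, $1$ and $\prod_jm_j^\star$ respectively.
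\end{proof}

Say that a tensor $F$ on $\Gamma$ is \emph{bounded by} a functional $\varphi$ if $F\pr{\vec u}\le\varphi(\vec m)$ whenever $u_x\sqsubseteq_{A^\perp}m_x$ for every $x:A$ in $\Gamma$. We use two principles.
\begin{itemize}
\item \emph{Partial application.} If $F$ is bounded by $\varphi$ and majorized vectors are supplied for all names but $x:A$, then by (c) the remaining vector is majorized at $A$ by $(\lambda m.\,\varphi(\vec m,m))^\sharp$.
\item \emph{Values suffice.} Let $x$ have negative type. Suppose that $F\pr{\vec u,v}\le g(\vec m,s)$ whenever $\vec u\sqsubseteq\vec m$ and $v\trianglelefteq s$. Then the vector left at $x$ is majorized by $\lambda s.\,g(\vec m,s)$. By (a), $F$ is bounded by $\lambda\vec m\,h.\,h(\lambda s.\,g(\vec m,s))$. The same argument applies to several negative names in turn.
\end{itemize}

We now show, by induction on the derivation, that every factor is bounded by a T-definable functional. Let the replaced factors be bounded by $\varphi$ (or $\varphi_0,\varphi_1$ for \rn{With}), and let $u_y\sqsubseteq m_y$ at the side names. Write $\bar\varphi$ for $\varphi$ applied to these $m_y$. When $\bar F$ and $\bar G$ are vectors, let $m_F$ and $m_G$ be their majorants, given by partial application. All bounds below are read off from Lemma~\ref{lem:plug}.

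\Case{Ax, Cut} The bounds are $2(m\bullet m')$ and $m_F\bullet m_G$.

\Case{M-True, QueW, Tensor, Plus} Pair $\bar F'$ with $v\sqsubseteq k$. As $\bar F'$ is twice a value, the bounds are $2k(0)$, $2k(\mathrm{nil})$, $2k(m_F,m_G)$ and $2k(\inj_jm_F)$.

\Case{QueA} Let $v\sqsubseteq k$. The map $t\mapsto\pr{\bar G::t,v}$ is linear, so it has the form $\pr{t,v'}$ for some vector $v'$. If $t\trianglelefteq s$ then $\bar G::t\trianglelefteq m_G::s$. Hence $v'\sqsubseteq\lambda s.\,k(m_G::s)$, and the bound is $2m_F(\lambda s.\,k(m_G::s))$.

\Case{OfCourse} The side names have negative types, so we may take $u_y=\ofc v_y$ with $v_y\sqsubseteq n_y$ and $m_y=\eta n_y$. By (d), the vector $u$ of Lemma~\ref{lem:plug} is majorized by $m=2\prod_y(2+2(n_y^\star)^2)\cdot m_F$. Against $v\sqsubseteq k$ the bound is $m^\star k(m)$.

\Case{M-False, Par, With, WhyNotW, WhyNotD, WhyNotC} Values suffice at the subject. Let $m$ (and $m'$, for \rn{Par}) majorize the components of the value. The bounds are, in order,
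\begin{gather*}
2\bar\varphi,\qquad 2\bar\varphi(m,m'),\qquad \bar\varphi_j(m)+m^\star\Big(\bar\varphi_0(\varepsilon)+\bar\varphi_1(\varepsilon)+\prod_ym_y^\star\Big),\\
2\bar\varphi,\qquad 2\bar\varphi(m)+2\bar\varphi(\varepsilon),\qquad \big(2+2(m^\star)^2\big)\,\bar\varphi(\eta m,\eta m).
\end{gather*}

\Case{Claro} Values suffice, so take $\que(v_1,\dots,v_n)$ with $v_j\sqsubseteq_{A^\perp}n_j$. Let $\sem Q$ be bounded by $\psi$, with arguments in the order $z,z',y'$. If $b\sqsubseteq_Bm$, then partial application gives
\[ b\,Q[v_j]\sqsubseteq_BT_j(m),\qquad\text{where }T_j(m)=(\lambda m'.\,\psi(m,m',n_j))^\sharp. \]
The bound is therefore
\[ 2\psi(\varepsilon,\varepsilon,\varepsilon)\sum_{\vec\jmath}\big(T_{j_r}(\cdots T_{j_1}(m_F))\bullet m_G\big)\prod_{j\notin\vec\jmath}n_j^\star. \]
This is T-definable. The sequences $\vec\jmath$ can be enumerated primitive recursively from $n$, and the composite of the $T_j$ is an iteration at type $\NN\times M_B$.

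\smallskip
This completes the induction. If the factors of $P$ are bounded by $\varphi_1,\dots,\varphi_k$, then $\wt P\le\prod_j\varphi_j(\vec\varepsilon\,)$.

Finally we consider size. The type $M_A$ has size linear in that of $A$, and $\varepsilon_A$ has polynomial size. At each rule, the new bound is obtained by applying a closed T-term to the bounds of the replaced factors and of the worker, each of which is passed just once. This term has size polynomial in that of the rule instance. So the final term, and its derivation, have polynomial size. \qed

\subsection{Majorants without exponentials}\label{app:ack}

We prove Theorem~\ref{thm:finite}(ii). A \emph{budget} $\alpha$ is a finite multiset of \emph{tokens} $\mathsf t_l$, where $l\in\NN$ is the \emph{level}. We write $|\alpha|$ for the number of tokens and $0$ for the empty budget. A \emph{move} from $\alpha$ replaces one token of level $l+1$ by at most $|\alpha|^2$ tokens of levels at most $l$. Let $H(\alpha)$ be the supremum of $|\alpha'|$ over all $\alpha'$ reachable from $\alpha$ in zero or more moves, and put $Z(\alpha)=2^{H(\alpha)}$.

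\begin{lemma}\label{lem:game}
If $\alpha$ has at most $m\ge1$ tokens, all of level at most $d\ge2$, then $Z(\alpha)\le\Ack_{d+1}(5m+1)$.
\end{lemma}
\begin{proof}
Write $x'=x^2+x$. Put $g_0(x)=x$ and $g_{l+1}(x)=g_l^{x'}(x')$. These functions are monotone, and $x\le g_l(x)\le g_{l+1}(x)$. If $\alpha$ has $c_l$ tokens of level $l$, let
\[ \Phi(\alpha)=g_d^{c_d}(\cdots g_1^{c_1}(|\alpha|)\cdots)\ \ge\ |\alpha|. \]
Consider a move at level $l+1$, and let $x=|\alpha|$. Afterwards there are at most $x'$ tokens. So the part of $\Phi$ that comes from levels at most $l$ evaluates to at most $g_l^{x'}(x')=g_{l+1}(x)$. Before the move, that part followed by the deleted application of $g_{l+1}$ evaluated to at least $g_{l+1}(x)$. The outer applications are unchanged, so $\Phi$ does not increase. Hence $H(\alpha)\le g_d^m(m)$.

For $d\ge2$ we have the standard facts $2^x\le\Ack_d(x)\le\Ack_{d+1}(x)$, and therefore
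\[ \Ack_d^k(x)\le\Ack_d^k(\Ack_{d+1}(x))=\Ack_{d+1}(k+x). \]
We claim that $g_d(x)\le\Ack_d^4(x)$ for $d\ge2$ and $x\ge1$. Since $2g_1(y)\le(2y)^2$ for $y\ge1$, and $2x'\le2^{2^x}$, we have
\[ g_2(x)\le(2x')^{2^{x'}}\le2^{2^{2x'}}\le\Ack_2^4(x). \]
Since $5x'\le\Ack_2^3(x)$, the induction step is
\[ g_{d+1}(x)\le\Ack_d^{4x'}(x')\le\Ack_{d+1}(5x')\le\Ack_{d+1}^4(x). \]
It follows that $Z(\alpha)\le\Ack_d^{4m+1}(m)\le\Ack_{d+1}(5m+1)$.
\end{proof}

In particular $Z$ is finite, and a move cannot increase it. A move remains legal when further tokens are added, so $H(\alpha+\beta)\ge H(\alpha)+H(\beta)$. Hence
\begin{equation}\label{eq:Z}
Z(\alpha)Z(\beta)\le Z(\alpha+\beta),\qquad Z(0)=1,\qquad Z(k\mathsf t_0)=2^k.
\end{equation}

We repeat the definitions of \S\ref{app:Tmaj}, with budgets as the majorants at every type. Given $u\sqsubseteq\alpha$, $u'\sqsubseteq\alpha'$ and $u_j\sqsubseteq\alpha_j$, the values are
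\[ e\trianglelefteq_\one0,\qquad u\otimes u'\trianglelefteq\alpha+\alpha',\qquad \inj_ju\trianglelefteq\alpha,\qquad \que(u_1,\dots,u_n)\trianglelefteq n\mathsf t_0+\sum_j\alpha_j. \]
For positive $A$ we put
\begin{align*}
v\sqsubseteq_{A^\perp}\beta&\iff\pr{u,v}\le Z(\alpha+\beta)\text{ whenever }u\trianglelefteq_A\alpha,\\
u\sqsubseteq_A\alpha&\iff\pr{u,v}\le Z(\alpha+\beta)\text{ whenever }v\sqsubseteq_{A^\perp}\beta.
\end{align*}
Values are majorized by their own budgets. The induction of Lemma~\ref{lem:null} now gives $e\sqsubseteq_A0$, and so $u\sqsubseteq_A\alpha$ implies $u(\star)\le Z(\alpha)$. Indeed, $e$ lies below a value with budget $0$, and every value $u\trianglelefteq\alpha$ satisfies $u(\star)\le Z(\alpha)$ by \eqref{eq:Z}.

A tensor $F$ is \emph{bounded by} $\gamma$ if $F\pr{\vec u}\le Z(\gamma+\sum_x\alpha_x)$ whenever $u_x\sqsubseteq_{A^\perp}\alpha_x$ for all its names $x:A$. As before, values suffice at negative names. Partial application leaves a vector majorized by $\gamma$ plus the budgets of the supplied vectors.

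We show by induction that the factors of $P$ are bounded by budgets that contain, in total, at most two tokens for each constructor counted in the size of $P$, and no token of level above the depth of $P$. Let $\gamma$ be the sum of the budgets of the replaced factors, and let $\sigma$ be the sum of the budgets of the side vectors. We use Lemma~\ref{lem:plug} and \eqref{eq:Z} throughout.

\Case{Cut} The new factor is bounded by $\gamma$.

\Case{Ax, M-True, M-False, Tensor, Par, Plus, QueW} It is bounded by $\gamma+\mathsf t_0$. The extra token pays for the factor $2$.

\Case{QueA} It is bounded by $\gamma+2\mathsf t_0$. To see this, let $v\sqsubseteq\beta$ and $\bar G\sqsubseteq\alpha$. The vector $v'$ defined in \S\ref{app:Tmaj} is majorized by $\beta+\alpha+\mathsf t_0$. Pair it with $\bar F$, and pay for the factor $2$.

\Case{With} Against $\inj_jv\trianglelefteq\alpha$, each of the four terms in Lemma~\ref{lem:plug} is at most $Z(\gamma+\sigma+\alpha)$. So the new factor is bounded by $\gamma+2\mathsf t_0$.

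\Case{Claro} Let the worker have depth $l$ and be bounded by $\beta$. We claim that the new factor is bounded by
\[ \gamma'=\gamma+(|\beta|+1)\mathsf t_0+\mathsf t_{l+1}. \]
This has $|\gamma|+|\beta|+2$ tokens, as required. Take a value $\que(v_1,\dots,v_n)$ with $v_j\sqsubseteq\alpha_j$. By partial application, multiplying a vector by $Q[v_j]$ adds $\beta+\alpha_j$ to its budget. Also $v_j(\star)\le Z(\alpha_j)$ and $\wt Q\le Z(\beta)$. There are at most $(n+1)^n\le2^{n^2}$ sequences $\vec\jmath$. So Lemma~\ref{lem:plug} gives
\[ \pr{\bar F',\que(v_1,\dots,v_n)}\le Z\Big(\gamma+\sigma+\sum_j\alpha_j+\xi\Big),\qquad\text{where }\xi=(n+1)\beta+(n^2+1)\mathsf t_0. \]
We must show that this is at most $Z(\tau)$, for $\tau=\gamma'+\sigma+n\mathsf t_0+\sum_j\alpha_j$. Now $|\tau|\ge n+|\beta|+2$, so $|\xi|\le|\tau|^2$. All tokens of $\xi$ have level at most $l$. Thus replacing $\mathsf t_{l+1}$ by $\xi$ is a move from $\tau$, and its result contains the displayed budget. This proves the claim.

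\smallskip
Let $P$ have size at most $n$ and depth at most $d$. Supplying $e$ at every name gives $\wt P\le Z(\alpha)$, where $\alpha$ is the sum of the budgets of its factors. Apply Lemma~\ref{lem:game} with $m=2n$. \qed

\section{Translation of System T to CSLL}\label{app:T}

We prove Lemma~\ref{lem:T}, using Girard's translation \cite{Gir87} for the $\lambda$-calculus part. Put
\[ \NN^*=N,\qquad(\sigma\to\tau)^*=\why(\sigma^*)^\perp\parr\tau^*,\qquad(\sigma\times\tau)^*=\sigma^*\with\tau^*. \]
A term $t:\tau$ in context $\vec x:\vec\sigma$ becomes a process $t^*_r\vdash\vec x:\why(\vec\sigma^*)^\perp,\,r:\tau^*$. We omit the lists of auxiliary names in boxes, and define
\begin{align*}
\mathsf{app}(P,R)_r&=\nu pp'.\big(P_p\mid p'[w].(\ofc w\{R_w\}\mid p'\link r)\big),\\
\mathsf{proj}_j(P)_r&=\nu pp'.(P_p\mid p'[\inj_j].\,p'\link r),\\
\mathsf{st}(R,R')_i&=i[v].(\ofc v\{R_v\}\mid\ofc i\{R'_i\}).
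\end{align*}
Let $\mathsf{W}$ stand for the weakening prefixes on the unused variables. Let $\mathsf{C}$ stand for the contraction prefixes that give each subterm its own copy of $\vec x$. The translation is
\begin{align*}
(x_j)^*_r&=\mathsf W.\why x_j[w].\,w\link r, & (\lambda x.t)^*_r&=r(x).t^*_r, & (t\,s)^*&=\mathsf C.\mathsf{app}(t^*,s^*),\\
(t_0,t_1)^*_r&=r.\case\{t_0^*;t_1^*\}, & (\mathrm{pr}_j\,t)^*&=\mathsf{proj}_j(t^*), & 0^*&=\mathsf W.\overline0,\\
(\mathrm S\,t)^*&=\mathsf{succ}(t^*).
\end{align*}
The iterator $\mathrm{It}(t,s,s')$, with $s:\sigma\to\sigma$ and $s':\sigma$, applies $s$ to $s'$ as many times as the value of $t$. It becomes a server with state type $B=\ofc(\sigma\to\sigma)^*\otimes\ofc\sigma^*$:
\begin{align*}
\mathrm{It}(t,s,s')^*_r&=\mathsf C.\nu xy.\big(t^*_x\mid\mathsf{iter}_y(Q,\mathsf{st}(s^*,s'^*),O)\big),\\
Q&=z(w).\why w[w_0,w_1].z'[w'].\big(w_0\link w'\mid\ofc z'\{(w_1\,z)^*_{z'}\}\big),\\
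O&=f(w).\why w[].\why f[v].\,v\link r.
\end{align*}
Here $(w_1\,z)^*$ translates the application of the variable $w_1$ to the variable $z$. Each rule of T gives rise to a number of CSLL rules that is linear in the length of the context. So the translation increases the size of derivations polynomially.

We relate processes $P\vdash r:\sigma^*$ to functionals of type $\sigma$ as follows.
\begin{itemize}[noitemsep]
\item $P\sim n$ if $P\to^*\overline n$.
\item $P\sim g$, at a function type, if $\mathsf{app}(P,R)\sim g(a)$ whenever $R\sim a$.
\item $P\sim(a_0,a_1)$ if $\mathsf{proj}_j(P)\sim a_j$ for $j=0,1$.
\end{itemize}
The argument $P$ of $\mathsf{app}$ and $\mathsf{proj}_j$ is not inside braces. So, by induction on types, $P\to^*P'\sim a$ implies $P\sim a$.

For processes $R_j\vdash r:\sigma_j^*$, let $t^*[\vec R]$ be $t^*$ with each $x_j$ cut against the box $\ofc y_j\{R_j\}$. We prove by induction on $t$ that
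\[ \vec R\sim\vec a\quad\text{implies}\quad t^*[\vec R]\sim t(\vec a). \]
The closed case at type $\NN$ is the lemma. The boxes $\ofc y_j\{R_j\}$ have no auxiliary names. Each can be moved past unrelated binders by \rn{Scope} and \rn{Swap}, erased by \rn{Weaken}, copied by \rn{Contract}, and absorbed into another box by \rn{OfCourse-Comm}. Together with the remaining axioms, this gives
\begin{align*}
x_j^*[\vec R]&\to^*R_j, &
\mathsf{app}((\lambda x.t)^*[\vec R],R)&\to^*t^*[\vec R,R],\\
(t\,s)^*[\vec R]&\to^*\mathsf{app}(t^*[\vec R],s^*[\vec R]), &
\mathsf{proj}_j((t_0,t_1)^*[\vec R])&\to^*t_j^*[\vec R],\\
(\mathrm{pr}_j\,t)^*[\vec R]&\equiv\mathsf{proj}_j(t^*[\vec R]), &
0^*[\vec R]&\to^*\overline0,\\
(\mathrm S\,t)^*[\vec R]&\equiv\mathsf{succ}(t^*[\vec R]).
\end{align*}
These settle every case except the iterator. In particular, $U\sim g$ and $U'\sim a$ imply $(w_1\,z)^*[U,U']\sim g(a)$.

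For the iterator, the induction hypothesis gives $t^*[\vec R]\to^*\overline n$, as well as $U=s^*[\vec R]\sim g$ and $U_0=s'^*[\vec R]\sim a$, where $n,g,a$ are the values of $t,s,s'$. Put $U_{k+1}=(w_1\,z)^*[U,U_k]$, so that $U_k\sim g^k(a)$. By \rn{Tensor-Par}, \rn{Contract}, \rn{Link} and two uses of \rn{OfCourse-Comm},
\[ Q\cdot\mathsf{st}(U,U_k)\to^*\mathsf{st}(U,U_{k+1}). \]
Distributing the boxes $\vec R$ and using Lemma~\ref{lem:iter}, we get
\[ \mathrm{It}(t,s,s')^*[\vec R]\to^*\nu if.(Q^n\cdot\mathsf{st}(U,U_0)\mid O)\to^*\nu if.(\mathsf{st}(U,U_n)\mid O)\to^*U_n\sim g^n(a). \]
\qed

\section{Cut Elimination}\label{app:cut}

By Theorem~\ref{thm:sn}, Corollary~\ref{cor:cut} follows once we show that a process of type $\GG$ that contains a $\nu$ has a reduct of type $\GG$. This is the progress argument of \cite{QKB21}, which we repeat in order to keep track of the type of the reduct.

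Call a process a \emph{thread} if it contains no $\nu$ and is a link, a case, a box or a prefixed process. A $\nu$-free process of type $\Gamma_1\mid\dots\mid\Gamma_k$ is equivalent to a parallel composition of threads $P_j\vdash\Gamma_j$ with the same total size. This follows by induction on the derivation: in the case of a prefix, \rn{Scope} moves out the threads whose environments the rule does not touch.

Choose an innermost restriction, and split its body into threads. By \rn{Scope} it suffices to show that, for threads $P\vdash\Gamma,x:A$ and $Q\vdash\Delta,y:A^\perp$, the process $\nu xy.(P\mid Q)$ has a reduct of type $\Gamma,\Delta$. We use induction on the sum of their sizes, and the symmetry between $P$ and $Q$.
\begin{itemize}
\item If $P$ is a link, use \rn{Link}. If $P$ is a case on a name other than $x$, use \rn{With-Comm}. The reduct is typable because $Q$ has a single environment.
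\item Suppose that $P=\pi.P'$, with subject other than $x$. Then $\nu xy.(P\mid Q)\equiv\pi.\nu xy.(P'\mid Q)$. The type of $\nu xy.(P'\mid Q)$ is that of $P'$ with $x:A$ replaced by $\Delta$, so the rule for $\pi$ still applies and yields $\Gamma,\Delta$. Split $P'$ into threads, and apply the induction hypothesis to $Q$ and the thread that contains $x$.
\item Suppose that neither thread falls under the previous cases, and that $x$ is an auxiliary name of the box $P$. Then $A^\perp$ has the form $\ofc C$, so $Q$ is a box on $y$. Use \rn{OfCourse-Comm}, whose reduct is typed by \rn{Cut} and \rn{OfCourse}.
\item Otherwise $P$ and $Q$ introduce the dual main connectives of $x$ and $y$, and the corresponding axiom applies. Its reduct is typed from the premises of the two rules, by \rn{HMix2} and \rn{Cut}. For \rn{Weaken} and \rn{Contract} we also use the structural rules on $\vec z$ and, in the latter case, \rn{OfCourse}. For \rn{Claro-QueA} we also use \rn{Claro}: the names $z'$ and $f$ lie in different environments of the new continuation, because $i$ and $f$ did so in the old one. \qed
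\end{itemize}

\end{document}
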